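\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{counterexample}[equation]{Counterexample}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Ranges of Markov processes:\\ uniqueness up to time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacity determines a nonsymmetric transient Markov process up to time change and time reversal, in two settings: L\'evy processes that do not return to their starting point, and processes with a continuous Green function, infinite on the diagonal, on a connected space. Earlier results recover only the symmetric part of the potential kernel. In the L\'evy case no regularity is assumed, and a single sample of the \emph{unordered range} suffices.
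\end{abstract}

\section*{Introduction}

The range of a process records which points were visited, but not when or in what order. The statistics of a transient range are expressed by the capacity $C(K)$, which measures the trajectories that meet $K$. Capacity is insensitive to time reversal and, suitably normalized, to time change. Is anything else lost?

For symmetric processes with polar points the answer is no. A formula of Choquet \cite{Ch} extracts the Green function $G(x,y)$ from the capacity of two small sets placed at $x$ and $y$. Glover, Hansen and Rao \cite{GHR} obtained uniqueness up to time change for symmetric processes. Fitzsimmons \cite{Fi} treated standard processes in weak duality, with polar points and with semipolar sets of capacity zero. He proved that capacity determines the \emph{sum} of the potential kernel and its dual, up to time change.

This leaves the nonsymmetric case open, since the sum does not determine the process. For instance, all strictly stable processes of a given index $\alpha<1$ on the line, whatever their skewness, have $G(x,y)+G(y,x)=\text{const}\cdot|x-y|^{\alpha-1}$. We show that capacity retains the antisymmetric part as well, up to one global sign. (Precise statements are \ref{levy}, \ref{sample} and \ref{green}.)

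\begin{thm}
(a) Let $X,\ti X$ be transient L\'evy processes in $\R^d$ that do not return to their starting point. Their ranges have mutually singular distributions, unless $\ti X$ is distributed as $(X_{ct})_t$ or $(-X_{ct})_t$ for some $c>0$.

(b) On a connected space, a continuous Green function that is infinite exactly on the diagonal is determined by its capacity up to transposition.
\end{thm}

The sign in (a) cannot always be read from the range; see Counterexample \ref{flip}. Two cases are not treated: L\'evy processes that return, such as most lattice walks, and discontinuous kernels outside the L\'evy setting. For the former, (a) can fail; see Counterexample \ref{drift}.

\section{Setting and statements}

Let $X$ be a L\'evy process in $\R^d$, starting at $0$ under $\P$ and at $y$ under $\P_y$. Its exponent $\psi$ and potential measure $U$ are defined by
\[
\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}\,,\qquad U(A)=\E\int_0^\infty\One_A(X_t)\,\D t\,.
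\]
The process is \emph{transient} if $U$ is finite on compact sets, or equivalently $|X_t|\to\infty$ a.s. Its \emph{range} is the closure of $\{X_t:t\ge0\}$, regarded as a random closed set. We write $U\phi(y)=\int\phi(y+z)\,U(\D z)$ and $T_K=\inf\{t\ge0:X_t\in K\}$. The closed ball of radius $r$ about $0$ is $B_r$. A check denotes reflection of a measure in $0$, and a tilde marks objects belonging to a second process $\ti X$. Basic facts on L\'evy processes are taken from \cite[Ch.~I]{Be}.

If $X$ is transient and $K$ is compact, there is a unique finite measure $e_K$ on $K$ such that $e_K*\check U$ has density $x\mapsto\P_x(T_K<\infty)$; see \cite[Sect.~II.2]{Be}. Equivalently,
\begin{equation}\label{equil}
\int\phi(x)\,\P_y(T_{x+K}<\infty)\,\D x=\int U\phi(y-z)\,e_K(\D z)
\end{equation}
for all $y$ and all Borel $\phi\ge0$. The \emph{capacity} is $C(K)=e_K(K)$. It is translation invariant and positive on balls. The processes $(\pm X_{ct})_t$ have capacity $cC$.

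\begin{definition}
The process $X$ is \emph{non-returning} if, almost surely, there are no $s<t$ with $X_s\ne0$ and $X_t=0$.
\end{definition}

Every process for which $\{0\}$ is polar is non-returning. So is every random walk with an atomless step distribution, run at Poisson times.

\begin{theorem}\label{levy}
Let $X,\ti X$ be transient non-returning L\'evy processes in $\R^d$. If $\ti C=C$, then $\ti\psi=\psi$ or $\ti\psi=\bar\psi$.
\end{theorem}

\begin{proposition}\label{singular}
If the capacities of two transient L\'evy processes in $\R^d$ are not proportional, then the distributions of their ranges are mutually singular.
\end{proposition}

Both are proved in Sect.~\ref{last}.

\begin{theorem}\label{sample}
Let $X,\ti X$ be transient non-returning L\'evy processes in $\R^d$. If the distributions of their ranges are not mutually singular, then $\ti\psi=c\psi$ or $\ti\psi=c\bar\psi$ for some $c>0$.
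\end{theorem}

\begin{proof}
By \ref{singular}, $\ti C=cC$ for some $c>0$. Apply \ref{levy} to $\ti X$ and $(X_{ct})_t$.
\end{proof}

\begin{counterexample}\label{drift}
Let $X_t=t+\sigma W_t$, where $W$ is a linear Brownian motion and $\sigma>0$. Every nonempty compact set has capacity $1$. The range is $[-M,\infty)$ with $M$ exponentially distributed, so different $\sigma$ give equivalent distributions. Thus `non-returning' cannot be dropped from \ref{levy} or \ref{sample}.
\end{counterexample}

One might hope to find the direction of time by following the range outwards from the origin. This is sometimes impossible.

\begin{counterexample}\label{flip}
Give each step of a random walk on $\R$ an independent \emph{level} $\ell\in\{1,2,\dots\}$, with $\P(\ell\ge j)=1/j$. A step of level $1$ is uniform on $[0,1]$. A step of level $j\ge2$ is uniform on $[-M_j,M_j]$, where $M_j=2^{j^2}$. The walk $S$ is asymmetric and non-returning. It is transient, since conditioning on a step of level at least $\sqrt n$ gives $\P(|S_n|\le1)\le e^{-\sqrt n/2}+2^{-n}$ for $n\ge2$. We claim that the ranges of $S$ and $-S$ are not mutually singular.

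Condition on the first level being at least $10$. Let $j_1<j_2<\dots$ be the strict record levels, and $J_k$ the corresponding steps. The steps strictly between the $k$th and $(k+1)$st records form the $k$th block; call their sum $D_k$, and put $D_0=0$. Reverse the order and the signs of the steps within each block. The result is distributed as $-S$, under the same conditioning. If we also replace each $J_k$ with $J_k+D_{k-1}+D_k$, the new walk visits exactly the same points as $S$.

A block following a record of level $j$ contains another step of level $j$ with probability $1/(j+1)$, and has more than $j^3$ steps with probability at most $j^{-2}$. A given $j>j_1$ is a record level with probability $1/(j+1)$. So with probability at least $1/2$ no block does either, and then
\[
\frac{|D_{k-1}+D_k|}{2M_{j_k}}\le j_k^3\,2^{1-2j_k}\quad\text{for all }k\,.
\]
These numbers sum to less than $1$. Given the levels and the blocks, the $J_k$ are independent and uniform. Hence, with positive probability, all the shifted record steps stay in their intervals. Restricted to this event, the distribution of the new walk is dominated by that of the conditioned $-S$. The claim follows.
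\end{counterexample}

Now we drop translation invariance. Let $X$ be a Hunt process, possibly killed, on a locally compact separable metric space $E$. Here we use $T_K=\inf\{t>0:X_t\in K\}$.

\begin{definition}\label{defgreen}
A function $G:E\times E\to[0,\infty]$ is a \emph{continuous Green function} of $X$ if

(a) $G$ is continuous, and $G(x,y)=\infty$ exactly when $x=y$;

(b) every compact $K$ carries a finite measure $e_K$ such that $\P_x(T_K<\infty)=\int G(x,y)\,e_K(\D y)$ for all $x$;

(c) for every compact $K$ there is a finite measure $\nu$ such that $\int\nu(\D x)\,G(x,y)=1$ for all $y\in K$.

The capacity is then $C(K)=e_K(K)=\P_\nu(T_K<\infty)$.
\end{definition}

Conditions (b) and (c) are the usual equilibrium properties of transient processes in classical duality. In that setting $G$ determines the process up to time change, and the transposed function belongs to the reversed process \cite[Ch.~V, VI]{BG}.

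\begin{theorem}\label{green}
Let $E$ be connected, and let $G,\ti G$ be continuous Green functions of two processes on $E$. If $\ti C=C$, then either $\ti G(x,y)=G(x,y)$ for all $x,y$, or $\ti G(x,y)=G(y,x)$ for all $x,y$.
\end{theorem}

See Sect.~\ref{last} for the proof. On a disconnected space one could reverse time on just one of two non-communicating pieces.

\section{From capacity to correlations}\label{corr}

In this section and the next, $X$ and $\ti X$ are transient non-returning L\'evy processes. The strong Markov property gives
\begin{equation}\label{bounded}
U(y+B_r)\le U(B_{2r})\quad\text{for all }y\text{ and }r\,.
\end{equation}
Hence $U\phi$ is bounded and uniformly continuous whenever $\phi$ is continuous with compact support. Put
\[
\rho=U(\{0\})\,,\quad V=U-\rho\delta_0\,,\quad\Omega=\{\xi:\psi(\xi)\ne0\}\,,\quad g=\frac1\psi-\rho\ \text{ on }\Omega\,.
\]
Call $(\xi_1,\dots,\xi_n)$ \emph{admissible} if its sum is $0$ and the sum over each nonempty proper subset of the indices lies in $\Omega$. For such tuples let
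\[
H_n(\xi_1,\dots,\xi_n)=\sum_\pi\prod_{j=1}^{n-1}g\bigl(\xi_{\pi(1)}+\dots+\xi_{\pi(j)}\bigr)\,,
\]
the sum being over all permutations.

\begin{proposition}\label{data}
The capacity determines $\rho$, $V+\check V$, $\Omega$ and all $H_n$.
\end{proposition}

The proof follows the next lemma, an $n$-point form of the Choquet--Fitzsimmons formula. Define a Radon measure $\Gamma_n$ on $(\R^d)^n$ by
\begin{equation}\label{gamma}
\Gamma_n(\phi_1\otimes\dots\otimes\phi_n)=\sum_\pi\int\phi_{\pi(1)}\,V\bigl(\phi_{\pi(2)}\cdots V\phi_{\pi(n)}\bigr)\,\D x\,.
\end{equation}

\begin{lemma}\label{npoint}
The capacity determines $\Gamma_n$.
\end{lemma}

\begin{proof}
Since $X$ is non-returning, $V^{*k}(\{0\})=0$ for all $k\ge1$. So $\Gamma_n$ is carried by tuples of distinct points. It is therefore enough to consider continuous $\phi_i\ge0$ with disjoint compact supports, at mutual distances greater than some $\delta>0$. For such functions, $V$ may be replaced with $U$ in \eqref{gamma}.

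Take a closed ball $D$ containing the supports in its interior. The equilibrium measure $\nu$ of $D$ for the process $-X$ satisfies $\nu*U=\D x$ on $D$. Integrating \eqref{equil} against $\nu$, we get for every compact $K$
\begin{equation}\label{nu}
\P_\nu(T_{x+K}<\infty)=C(K)\quad\text{for almost all $x$ with }x+K\subset D\,.
\end{equation}
For small $\eps$ put $B=B_\eps$ and
\[
N_i=\frac1{C(B)}\int\phi_i(x)\,\One\{T_{x+B}<\infty\}\,\D x\,.
\]
By inclusion--exclusion, \eqref{nu} and Fubini's theorem,
\[
\E_\nu\prod_iN_i=\frac1{C(B)^n}\int\prod_i\phi_i(x_i)\sum_{I\ne\emptyset}(-1)^{|I|-1}\,C\Bigl(\bigcup_{i\in I}(x_i+B)\Bigr)\,\D x_1\dots\D x_n\,.
\]
We show that this tends to \eqref{gamma} as $\eps\to0$.

Consider the operators
\[
J_ih(y)=\frac1{C(B)}\int\phi_i(x)\,\E_y\bigl[h(X_{T_{x+B}});\,T_{x+B}<\infty\bigr]\,\D x\,.
\]
By \eqref{equil}, $\|J_i\|\le\sup U\phi_i$, and $J_ih\to U(\phi_ih)$ uniformly for every bounded uniformly continuous $h$. In $\E_\nu\prod_iN_i$, replace the event that all the balls $x_i+B$ are visited with the event that they are visited in the order $\pi$ (other visits being allowed). By the strong Markov property the result is $\int J_{\pi(1)}\dots J_{\pi(n)}1\,\D\nu$, which tends to the term of \eqref{gamma} indexed by $\pi$. The same argument, with repeated indices, bounds all mixed moments of the $N_i$ uniformly in $\eps$.

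It remains to discard the paths on which two different orders occur. Such a path visits some ball $x_i+B$, then another ball, then $x_i+B$ again. Let $N_i'\le N_i$ be the contribution of those $x$ for which the path, after $T_{x+B}$, moves a distance at least $\delta/2$ and later comes back to $x+B$. Then $\E_\nu N_i'\le p_\eps\,\E_\nu N_i$, where $p_\eps$ is the $\P$-probability of entering $B_{2\eps}$ after first reaching $\{|x|\ge\delta/2\}$.

If these entrance times are finite for all $\eps$, they increase to a finite limit, by transience. At the limit time $X=0$ a.s., by quasi-left-continuity. This is a return, so $p_\eps\to0$. Finally, the overlap of the orders contributes at most
\[
n!\sum_i\E_\nu\Bigl[N_i'\prod_{j\ne i}N_j\Bigr]\le n!\sum_i\bigl(\E_\nu N_i'\bigr)^{1/2}\Bigl(\E_\nu\Bigl[N_i\prod_{j\ne i}N_j^2\Bigr]\Bigr)^{1/2}\to0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
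Take $K=B_\eps$, $\phi=\One_K$ and $y=0$ in \eqref{equil}. This gives $\rho\le\operatorname{vol}(B_\eps)/C(B_\eps)\le U(B_{2\eps})$, so $\rho$ is determined. The measure $\Gamma_2$ determines $V+\check V$. This determines $\Omega$, because $\psi(\xi)=0$ if and only if $e^{i\xi\cdot x}=1$ for $(V+\check V)$-almost all $x$.

By \eqref{bounded}, formula \eqref{gamma} converges absolutely for Schwartz functions. If $\phi(x)=\int e^{i\xi\cdot x}f(\xi)\,\D\xi$ with $f\in C_c^\infty(\Omega)$, then
\[
V\phi(x)=\int e^{i\xi\cdot x}g(\xi)f(\xi)\,\D\xi\,,
\]
as is seen by letting $q\to0$ in the resolvent, whose multiplier is $1/(q+\psi)$. Let $\phi_i$ correspond to smooth $f_i$ supported near the entries of an admissible tuple. The last formula can be applied repeatedly, since convolution with $f_i$ restores smoothness. Thus \eqref{gamma} equals
\[
(2\pi)^d\int H_n(\xi_1,\dots,\xi_n)\prod_if_i(\xi_i)\,\D\xi_1\dots\D\xi_{n-1}\,,\qquad\xi_n=-\xi_1-\dots-\xi_{n-1}\,.
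\]
These integrals determine the continuous function $H_n$.
\end{proof}

\section{From correlations to the exponent}\label{expo}

\begin{proposition}\label{rigid}
If $X,\ti X$ have the same $\rho$, $V+\check V$, $\Omega$, $H_2$, $H_3$ and $H_4$, then $\ti\psi=\psi$ or $\ti\psi=\bar\psi$.
\end{proposition}

The proof occupies this section. Both processes live in the linear span of the support of $V+\check V$, so we may assume that this span is $\R^d$. The closed subgroup $\Lambda=\R^d\setminus\Omega$ then contains no line, hence is discrete.

Suppose that $d=1$ and $\Lambda\ne\{0\}$. Then both processes live on a lattice. Being non-returning, each has jumps of one sign only. So $V+\check V$ determines $V$ up to reflection, and we are done. From now on, $\Lambda=\{0\}$ if $d=1$.

Since $H_2(\xi,-\xi)=2\Re g(\xi)$, we may write
\[
g=s+ia\,,\quad\ti g=s+ib\,,\qquad u=a-b\,,\quad v=a+b\,.
\]
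These five real functions are continuous on $\Omega$; $s$ is even and the others are odd. Arguments are sometimes written as subscripts. We must prove that $u\equiv0$ or $v\equiv0$.

\begin{lemma}\label{quad}
The following expressions do not change when $a$ is replaced with $b$:
\begin{gather*}
T(\xi,\eta)=a_\xi a_\eta-(a_\xi+a_\eta)a_{\xi+\eta}\,,\\
Q=\sum\bigl[s(\xi_i+\xi_j)(a_i+a_j)(a_k+a_l)-(s_k+s_l)a_ia_j-(s_i+s_j)a_ka_l\bigr]\,.
\end{gather*}
Here $\xi,\eta,\xi+\eta\in\Omega$, the tuple $(\xi_1,\dots,\xi_4)$ is admissible, $a_i=a(\xi_i)$, $s_i=s(\xi_i)$, and the sum is over the three partitions of $\{1,2,3,4\}$ into pairs $\{i,j\},\{k,l\}$.
\end{lemma}

\begin{proof}
We have $H_3=\sum_{i\ne j}g_i\bar g_j=2\sum_{i<j}(s_is_j+a_ia_j)$, which settles $T$. Next,
\[
H_4=2\sum\Re\bigl[(g_i+g_j)\,g(\xi_i+\xi_j)\,(\bar g_k+\bar g_l)\bigr]\,.
\]
With $\zeta=\xi_i+\xi_j$, the real part of the bracket is
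\begin{multline*}
s_\zeta(s_i+s_j)(s_k+s_l)+s_\zeta(a_i+a_j)(a_k+a_l)\\
-a_\zeta(a_i+a_j)(s_k+s_l)+a_\zeta(a_k+a_l)(s_i+s_j)\,.
\end{multline*}
Substitute $a_\zeta(a_i+a_j)=a_ia_j-T(\xi_i,\xi_j)$ and $a_\zeta(a_k+a_l)=T(\xi_k,\xi_l)-a_ka_l$. Then $H_4/2-Q$ is expressed through $s$ and $T$.
\end{proof}

\begin{lemma}\label{sign}
If $uv\equiv0$, then $u\equiv0$ or $v\equiv0$.
\end{lemma}

\begin{proof}
The invariance of $T$ reads
\[
u_\xi v_\eta+u_\eta v_\xi=(u_\xi+u_\eta)v_{\xi+\eta}+(v_\xi+v_\eta)u_{\xi+\eta}\,.
\]
Suppose that $u_\xi\ne0$ and $v_\eta\ne0$. Moving $\eta$ slightly, we may assume that $\xi+\eta\in\Omega$. As $v_\xi=u_\eta=0$,
\[
u_\xi v_\eta=u_\xi v_{\xi+\eta}+v_\eta u_{\xi+\eta}\,.
\]
So exactly one of $u_{\xi+\eta},v_{\xi+\eta}$ is nonzero; by symmetry let it be $v_{\xi+\eta}$. Then $v_{\xi+\eta}=v_\eta$. Call this value $c$.

The same equation gives $v_{\xi'+\eta'}=v_{\eta'}$ whenever $u_{\xi'}$, $v_{\eta'}$, $v_{\xi'+\eta'}$ are all nonzero. This is an open condition, and $\eta'$ and $\xi'+\eta'$ can be varied independently. Therefore the nonempty set
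\[
Z=\{\zeta\in\Omega\cap(\Omega-\xi):v_\zeta=v_{\xi+\zeta}=c\}
\]
is open. It is also closed in $\Omega\cap(\Omega-\xi)$, so it contains a connected component of that set.

If $d\ge2$, the component is the complement of a discrete set, which is impossible since $v$ is odd. If $d=1$, each component of $\R\setminus\{0,-\xi\}$ contains $\xi$ or has $-\xi$ as an endpoint. This is impossible since $v(\pm\xi)=0$.
\end{proof}

\begin{lemma}\label{high}
If $d\ge3$, then $uv\equiv0$.
\end{lemma}

\begin{proof}
By the Borsuk--Ulam theorem, the odd map $(a,b)$ has a zero $\eta$ on every small sphere about $0$. For such $\eta$, invariance of $T$ gives $a_\xi a_{\xi+\eta}=b_\xi b_{\xi+\eta}$. Let $\eta\to0$.
\end{proof}

In lower dimensions we need estimates for increments of $\psi$. Let $A$ be the Gaussian covariance and $\Pi$ the L\'evy measure. The L\'evy--Khintchine formula gives
\[
\Delta(\xi,\eta):=\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)=\xi\cdot A\eta-\int(e^{i\xi\cdot y}-1)(e^{i\eta\cdot y}-1)\,\Pi(\D y)\,.
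\]
Apply the Cauchy--Schwarz inequality, either to the whole expression or to the integral over $|y|>N$:
\begin{gather}
|\Delta(\xi,\eta)|\le2\sqrt{\Re\psi(\xi)\,\Re\psi(\eta)}\,,\label{cs}\\
|\Delta(\xi,\eta)|\le c_{N,\xi}\,|\eta|+\sqrt{8\,\Pi(|y|>N)\,\Re\psi(\eta)}\,.\label{split}
\end{gather}
The function $\sigma=s+\rho=\Re\psi/|\psi|^2$ is common to the two processes, and $0\le\sigma\le1/|\psi|$.

\begin{lemma}\label{double}
Let $d\le2$. For $\xi,\eta,\xi\pm\eta\in\Omega$, the expression
\[
R(\xi,\eta)=s_{\xi+\eta}(a_\xi+a_\eta)^2+s_{\xi-\eta}(a_\xi-a_\eta)^2-2s_\eta a_\xi^2-2s_\xi a_\eta^2
\]
does not change when $a$ is replaced with $b$. Moreover, $(s_{2\xi}-s_\xi)\,u_\xi v_\xi=0$ whenever $\xi,2\xi\in\Omega$.
\end{lemma}

\begin{proof}
By the Chung--Fuchs criterion and Fatou's lemma, $\sigma$ is integrable near $0$. Since $d\le2$, there are nonzero $\eps_n\to0$ with $|\eps_n|^2\sigma(\eps_n)\to0$. Use \eqref{split} and $\sigma\le1/|\psi|$, and let first $n$, then $N$, tend to infinity. We get $\sigma(\eps_n)|\psi(\xi\pm\eps_n)-\psi(\xi)|^2\to0$, and hence
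\begin{equation}\label{soft}
s(\eps_n)\,\bigl(a(\xi\pm\eps_n)-a(\xi)\bigr)^2\to0\quad\text{for each }\xi\in\Omega\,.
\end{equation}
The same holds for $b$.

Evaluate $Q$ at $(\xi,\,\eps_n-\xi,\,\eta,\,-\eps_n-\eta)$. By \eqref{soft}, its three summands tend to
\begin{gather*}
2s_\eta a_\xi^2+2s_\xi a_\eta^2\,,\\
-s_{\xi+\eta}(a_\xi+a_\eta)^2-2(s_\xi+s_\eta)a_\xi a_\eta\,,\\
-s_{\xi-\eta}(a_\xi-a_\eta)^2+2(s_\xi+s_\eta)a_\xi a_\eta\,.
\end{gather*}
Their sum is $-R(\xi,\eta)$. By \eqref{soft} again, $R(\xi,\xi+\eps_n)\to4(s_{2\xi}-s_\xi)a_\xi^2$, which gives the second claim.
\end{proof}

\begin{lemma}\label{unbounded}
If $d\le2$ and $s$ is unbounded near $0$, then $uv\equiv0$.
\end{lemma}

\begin{proof}
Take $r$ with $B_{2r}\cap\Lambda=\{0\}$. Start from a point of $B_r$ at which $s$ exceeds its maximum over $\{r\le|\eta|\le2r\}$, and double the point until the value of $s$ changes. In this way we find $\eta_n\to0$ with $s(\eta_n)\to\infty$ and $s(2\eta_n)\ne s(\eta_n)$. By Lemma \ref{double}, $|a(\eta_n)|=|b(\eta_n)|$.

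Fix $\xi\in\Omega$ and let $\eta=\eta_n$. Invariance of $R$ now reads
\[
(2s_\eta-s_{\xi+\eta}-s_{\xi-\eta})\,u_\xi v_\xi=2(s_{\xi+\eta}-s_{\xi-\eta})(a_\xi a_\eta-b_\xi b_\eta)\,.
\]
By \eqref{cs}, $s_{\xi+\eta}-s_{\xi-\eta}=O\bigl(|\psi(\eta)|+\sqrt{\Re\psi(\eta)}\bigr)$. Also $|a_\eta|=|b_\eta|\le1/|\psi(\eta)|$. So the right-hand side is $O(1+\sqrt{\sigma_\eta})=o(s_\eta)$, and $u_\xi v_\xi=0$.
\end{proof}

\begin{lemma}\label{line}
If $d=1$ and $s$ is bounded near $0$, then $u\equiv0$ or $v\equiv0$.
\end{lemma}

\begin{proof}
Choose $\kappa,r>0$ such that $\Re\psi\le\kappa|\psi|^2$ and $\kappa|\psi|\le1/4$ on $(0,r]$. On this interval \eqref{cs} gives
\[
|\psi(2\eta)|\ge2|\psi(\eta)|\bigl(1-\kappa|\psi(\eta)|\bigr)\ge\tfrac32|\psi(\eta)|\,.
\]
Thus $\kappa|\psi(2^{-j}\eta)|\le\frac14(\frac23)^j$. Inserting this into the first inequality, we see that $2^j|\psi(2^{-j}\eta)|$ is bounded, uniformly in $j$ and $\eta\in(0,r]$. So $\psi(\eta)=O(|\eta|)$ and $\Re\psi(\eta)=O(\eta^2)$. By Fatou's lemma $\int y^2\,\Pi(\D y)<\infty$.

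Therefore $\psi$ is twice continuously differentiable, and $m=\E X_1$ is nonzero by transience. Taylor's formula gives
\[
a(\eta)=\frac1{m\eta}+o(1)\quad\text{as }\eta\to0\,.
\]
All this applies to $\ti X$ too. By the renewal theorem $U([-N,N])/N\to1/|m|$, so $|\ti m|=|m|$. Replacing $\ti X$ with $-\ti X$ exchanges $u$ and $v$, so we may assume that $\ti m=m$. Then $u(0+)=0$, and $mv>0$ on some interval $(0,\delta)$.

As $\eta\to0$ we have $T(\xi,\eta)\to-a'(\xi)/m-a(\xi)^2$. Invariance of $T$ gives the linear equation $u'=-mv\,u$ on $(0,\infty)$. Thus $u^2$ is nonincreasing on $(0,\delta)$, and so vanishes there. By uniqueness for the equation and by oddness, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
For $d\ge3$ use \ref{high} and \ref{sign}. For $d=2$, the odd function $a$ has a zero on every small circle about $0$, and at such a zero $\sigma=1/|\psi|$. So $s$ is unbounded near $0$, and \ref{unbounded} and \ref{sign} apply. For $d=1$ use either these two lemmas or \ref{line}.
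\end{proof}

\section{Capacity and principal minors}\label{minors}

This section is independent of the previous two. Here $G$ is a continuous Green function in the sense of \ref{defgreen}.

\begin{lemma}\label{paths}
For distinct $x_1,\dots,x_n$, the capacity determines
\[
\sum_\pi\prod_{j=1}^{n-1}G\bigl(x_{\pi(j)},x_{\pi(j+1)}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $K_i$ be the closed ball of small radius $\eps$ about $x_i$, and take $\nu$ from \ref{defgreen}(c) for their union. By \ref{defgreen}(b), $\int G(x_i,y)\,e_{K_i}(\D y)=1$. Hence $C(K_i)>0$, and $C(K_i)\to0$ as $\eps\to0$.

Let $i_1\dots i_r$ be a word whose consecutive letters are distinct. By the strong Markov property, the $\P_\nu$-probability of visiting $K_{i_1},\dots,K_{i_r}$ in this order is
\[
\Bigl(\prod_{j<r}G(x_{i_j},x_{i_{j+1}})+o(1)\Bigr)\prod_{j\le r}C(K_{i_j})\,.
\]
If two different permutations occur on one path, merging their visiting times produces such a word that contains all $n$ letters and has $n<r\le2n$. This has probability $o\bigl(\prod_iC(K_i)\bigr)$. So the probability of visiting all the balls, divided by $\prod_iC(K_i)$, tends to the stated sum. By inclusion--exclusion, that probability is determined by $C$.
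\end{proof}

For a finite measure $\lambda$ put
\[
\Phi(\lambda)=\sum_{n\ge1}\int\lambda(\D y_1)\,G(y_1,y_2)\,\lambda(\D y_2)\cdots G(y_{n-1},y_n)\,\lambda(\D y_n)\in[0,\infty]\,.
\]
By Lemma \ref{paths}, the capacity determines $\Phi(\lambda)$ for every atomless $\lambda$.

A small ball has small capacity, so a second visit to it is negligible. The next lemma makes repeated visits count. It is analogous to the tuning of a short-range potential to a point interaction \cite{AGHH}.

\begin{lemma}\label{tune}
Every nonempty open set carries, for every $c>0$, an atomless finite measure $\lambda$ with $\Phi(\lambda)=c$.
\end{lemma}

\begin{proof}
Take a compact ball $K$ in the set such that $G\ge1$ on $K\times K$. The measure $e_K$ is nonzero and has potential at most $1$, so it is atomless. The functions $\int(G(\cdot,y)-N)_+\,e_K(\D y)$ decrease to $0$ as $N\to\infty$. By Egorov's theorem, the convergence is uniform on a compact set of positive $e_K$-measure. Let $\mu$ be the restriction of $e_K$ to that set, and $L$ the support of $\mu$.

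Consider the operator $\mathcal Gf=\int G(\cdot,y)f(y)\,\mu(\D y)$ on continuous functions on $L$. It is the norm limit of operators with the continuous kernels $\min(G,N)$, hence compact. It is positive, and its spectral radius $r$ is at least $\mu(L)>0$. The Krein--Rutman theorem gives $f\ne0$ with $0\le f\le1$ and $\mathcal Gf=rf$. Therefore the power series
\[
\Phi(t\mu)=\sum_{n\ge1}t^n\int\mathcal G^{n-1}1\,\D\mu
\]
converges for $0\le t<1/r$, while its $n$th coefficient is at least $r^{n-1}\int f\,\D\mu>0$. So it takes every positive value.
\end{proof}

For a finite set $W=\{x_1,\dots,x_n\}$, let $A$ be the matrix with zero diagonal and $A_{ij}=G(x_i,x_j)$ for $i\ne j$. Border it by a row and a column of ones, indexed by $0$:
\[
A_W=\begin{pmatrix}0&\One^{\mathsf T}\\ \One&A\end{pmatrix}.
\]

\begin{proposition}\label{pm}
The capacity determines all principal minors of $A_W$.
\end{proposition}

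\begin{proof}
Consider the generating function of walks
\[
F_A(c)=\sum_{r\ge1}\sum_{i_1,\dots,i_r}c_{i_1}A_{i_1i_2}c_{i_2}\cdots A_{i_{r-1}i_r}c_{i_r}\,.
\]
Fix small $c_1,\dots,c_n>0$. By Lemma \ref{tune}, choose atomless $\lambda_i$ on the ball $K_i$ of radius $\eps$ about $x_i$, with $\Phi(\lambda_i)=c_i$. In the definition of $\Phi(\lambda_1+\dots+\lambda_n)$, cut each sequence $(y_j)$ into maximal runs lying in one ball. This gives
\[
F_{A^-}(c)\le\Phi(\lambda_1+\dots+\lambda_n)\le F_{A^+}(c)\,,
\]
where $A^\mp$ have zero diagonal and their other entries are the minimum and maximum of $G$ on $K_i\times K_j$. The same $\lambda_i$ serve for any other continuous Green function with capacity $C$. Letting $\eps\to0$, we see that $C$ determines the power series $F_A$.

Now cut a walk at its visits to the index $1$:
\[
F_A=F_A|_{c_1=0}+\frac{c_1\,h\,h^*}{1-c_1\ell}\,.
\]
Here $h,h^*,\ell$ are series in $c_2,\dots,c_n$. They count the initial pieces, the final pieces and the excursions from $1$, and $h,h^*$ have constant term $1$. So $\ell$ is determined, as the ratio of the coefficients of $c_1^2$ and $c_1$. Put $P(c)=\det(I-\operatorname{diag}(c)A)$. The Schur complement formula gives $P=(1-c_1\ell)\,P|_{c_1=0}$, so $P$ is determined, by induction on $n$. The same formula gives
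\[
\det\bigl(I-\operatorname{diag}(c_0,c_1,\dots,c_n)A_W\bigr)=(1-c_0F_A)\,P\,.
\]
Up to sign, the coefficients of this polynomial are the principal minors of $A_W$.
\end{proof}

Say that $z$ \emph{separates} $x$ and $y$ if $G(z,x)\ne G(z,y)$ or $G(x,z)\ne G(y,z)$. A subset $M$ of $W$ is a \emph{module} of $W$ if no point of $W\setminus M$ separates two points of $M$. The set $W$ is \emph{prime} if it has no module $M$ with $2\le|M|<|W|$. The passage to finite prime sets in the next lemma parallels a theorem of Ille on infinite graphs \cite{Il}.

\begin{lemma}\label{prime}
If $E$ is connected, every finite set $S\subset E$ is contained in a finite prime set.
\end{lemma}

\begin{proof}
Start with two distinct points, and repeatedly add all points that separate two points already present. Let $M$ be the union of all finite stages. Take $w$ in the closure of $M$, and $y\in M\setminus\{w\}$. By \ref{defgreen}(a), $w$ has a neighbourhood $O$ such that $G(z,z')>G(z,y)$ for all $z,z'\in O$. Choosing $z'\in O\cap M$, we get $O\subset M$. So $M$ is open and closed, and $M=E$.

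Each point enters $M$ by way of finitely many others. Hence some finite $W\supset S$ has the following property:
\begin{equation}\label{star}
\text{every module of $W$ containing two points of $S$ contains $S$.}
\end{equation}
Take such a $W$ of least size, and suppose that it has a module $M$ with $2\le|M|<|W|$.

If $|M\cap S|\ge2$, then $S\subset M$. Modules of $M$ are modules of $W$, so $M$ satisfies \eqref{star}, contrary to minimality.

Otherwise choose $x\in M$ with $M\cap S\subset\{x\}$, and put $W'=(W\setminus M)\cup\{x\}$. Let $N$ be a module of $W'$. If $x\notin N$, then $N$ is a module of $W$. If $x\in N$, then $N\cup M$ is a module of $W$, and it contains the same points of $S$ as $N$. So $W'$ satisfies \eqref{star}, again contrary to minimality.
\end{proof}

\section{Proofs of the theorems}\label{last}

\begin{proof}[Proof of Theorem \ref{levy}]
Combine Propositions \ref{data} and \ref{rigid}.
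\end{proof}

We quote a theorem of Loewy \cite{Lo}. \emph{Let $A$ be an irreducible square matrix of size at least $4$. Assume that for every partition of the indices into sets $I,J$ with $|I|,|J|\ge2$, one of the blocks $A[I,J]$, $A[J,I]$ has rank at least $2$. If $B$ has the same principal minors as $A$, then $B$ or $B^{\mathsf T}$ equals $DAD^{-1}$ for some invertible diagonal $D$.}

\begin{proof}[Proof of Theorem \ref{green}]
Suppose that $\ti G$ differs from $G$ at one pair of points, and from the transpose of $G$ at another. By Lemma \ref{prime} these points lie in a finite prime set $W$ with $|W|\ge3$. By Proposition \ref{pm}, $A_W$ and $\ti A_W$ have the same principal minors.

The border makes $A_W$ irreducible. Consider a partition $I,J$ as in Loewy's theorem, with $0\in J$. The block $A_W[I,J]$ has a column of ones, and $A_W[J,I]$ has a row of ones. If both had rank $1$, then $I$ would be a module of $W$ with $2\le|I|<|W|$, which is excluded.

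So $\ti A_W$ or its transpose equals $DA_WD^{-1}$. Comparing the rows indexed by $0$, we find that $D$ is scalar. This contradicts the choice of the two pairs.
\end{proof}

Only Proposition \ref{singular} is left. Let $X$ be any transient L\'evy process. For $r>0$, compact $K$ and closed $F$, put
\begin{gather*}
w_r(x)=e^{-|x|/r}\,,\qquad Y_r^K(F)=\int w_r(x)\,\One\{F\cap(x+K)\ne\emptyset\}\,\D x\,,\\
L_r=\int_0^\infty w_r(X_t)\,\D t\,,\qquad\ell_r=\E L_r\,.
\end{gather*}
Note that $\ell_r\to\infty$ as $r\to\infty$. Covering $\R^d$ by balls of radius $r$ and using \eqref{bounded}, we get
\begin{equation}\label{sup}
\sup_yUw_r(y)\le c_d\,U(B_{2r})\le e^2c_d\,\ell_r\,.
\end{equation}
In particular $\ell_r<\infty$. Put $m_r=U(w_rUw_r)(0)$; then $\E L_r^2=2m_r=O(\ell_r^2)$.

The next lemma is a variant of the Kesten--Spitzer--Whitman law for the volume of a sausage (see \cite{Sp}). The cutoff is made in space, since the range carries no clock.

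\begin{lemma}\label{sausage}
If $F$ is the range of $X$, then $\E\bigl(Y_r^K(F)-C(K)L_r\bigr)^2=o(\ell_r^2)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By transience and quasi-left-continuity, the events $F\cap(x+K)\ne\emptyset$ and $T_{x+K}<\infty$ coincide a.s. Write $Y=Y_r^K(F)$. A bounded shift of the argument multiplies $w_r$, $Uw_r$ and $U(w_rUw_r)$ by $1+o(1)$, uniformly. So \eqref{equil} gives $\E_yY=(1+o(1))\,C(K)\,Uw_r(y)$, uniformly in $y$. Ordering two hitting times and using the strong Markov property, we get
\[
\E Y^2\le(2+o(1))\,C(K)^2m_r\,.
\]

To evaluate $\E(YL_r)$, note that for each $t$ the indicator of visiting $x+K$ equals
\[
\One\{\text{a visit in }[0,t]\}+\One\{\text{a visit in }[t,\infty)\}-\One\{\text{both}\}\,.
\]
Multiply by $w_r(x)w_r(X_t)$, integrate in $x$ and $t$, and take expectations. The first two terms give $(1+o(1))\,C(K)m_r$ each, by the Markov property at $T_{x+K}$ and at $t$ respectively.

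Let $\tau$ be the last time at which $X$ is in $K-K$; it is finite a.s. By the Markov property at $T_{x+K}$ and \eqref{sup}, for every $N$ the third term is at most
\[
\E Y\cdot\sup_y\E\int_0^\tau w_r(y+X_t)\,\D t\le O(\ell_r)\bigl(N+O(\ell_r)\,\P(\tau>N)^{1/2}\bigr)\,.
\]
So it is $o(\ell_r^2)$, and $\E(YL_r)=2C(K)m_r+o(\ell_r^2)$. Expanding the square proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{singular}]
Let $B=B_1$. There is a compact $K$ for which $\theta=C(K)/C(B)$ differs from $\ti\theta=\ti C(K)/\ti C(B)$. Exchanging the processes if necessary, take a sequence of $r\to\infty$ along which $\ell_r\ge\ti\ell_r$. Put
\[
Z_r(F)=\bigl|Y_r^K(F)-\ti\theta\,Y_r^B(F)\bigr|\big/\ell_r\,.
\]
By Lemma \ref{sausage}, along a subsequence we have almost surely $Z_r\to0$ for the range of $\ti X$, and
\[
Z_r-|\theta-\ti\theta|\,C(B)\,L_r/\ell_r\to0
\]
for the range of $X$.

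Since $\E L_r^2=O(\ell_r^2)$, the Paley--Zygmund inequality bounds $\P(L_r\ge\ell_r/2)$ away from $0$. So the event $\limsup L_r/\ell_r\ge1/2$, taken along the subsequence, has positive probability. Permuting the first $n$ unit-time increment paths of $X$ changes $L_r$ by at most $n$, and thus preserves this event. By the Hewitt--Savage law, its probability is $1$. Hence the set $\{F:Z_r(F)\to0\}$ has probability $1$ for the range of $\ti X$ and $0$ for the range of $X$.
\end{proof}

\end{document}
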